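\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lev}{lev}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The rigidity of a random matrix over a prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least number of entries that must be changed to bring a typical $n\times n$ matrix over $\F_2$ down to rank $n/2$ turns out to be
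\[
\big(H_2^{-1}(1/4)+o(1)\big)n^2\approx 0.0417\,n^2,
\]
where $H_2$ is the binary entropy function.

More generally, we determine the asymptotic rigidity of a random matrix over any fixed prime field, for every target rank $r$ with $(n-r)/\log n\to\infty$. The lower bound given by Valiant's counting argument is sharp throughout this range. The proof combines a second moment argument with a counting theorem of inverse Littlewood--Offord type, which we deduce from the polynomial Freiman--Ruzsa theorem. As an application we find, to leading order, the information that a noisy copy of a random low rank matrix carries about it.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a prime $p$ and an $n\times n$ matrix $M$ over $\F_p$, let
\[
R_M(r)=\min\{\wt(E): \rank(M-E)\le r\}
\]
be the \emph{rigidity} of $M$ for rank $r$, where $\wt(E)$ is the number of nonzero entries of $E$. Valiant \cite{valiant} introduced this quantity as a route to circuit lower bounds. He showed that over an infinite field a generic matrix has rigidity exactly $(n-r)^2$, and that over a finite field almost all matrices are rigid by a counting argument. In Theorem \ref{thm:main} we determine how rigid almost all matrices over $\F_p$ are.

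It is helpful to look first at the case $p=2$, $r=n/2$. Write
\[
H_p(\delta)=\delta\log_p(p-1)-\delta\log_p\delta-(1-\delta)\log_p(1-\delta)
\]
for the $p$-ary entropy function, an increasing bijection from $[0,1-1/p]$ to $[0,1]$. A random binary matrix has rank at most $n/2$ with probability about $2^{-n^2/4}$, and there are about $2^{H_2(\delta)n^2}$ ways to change $\delta n^2$ entries. The expected number of successful changes therefore becomes large at
\[
\delta=H_2^{-1}(1/4)\approx 0.0417.
\]
The natural way to find a change is to keep the first $n/2$ rows, which span a random linear code, and to replace each other row by a nearest codeword. This costs a proportion $\frac12H_2^{-1}(1/2)\approx0.055$ of the entries. To do better, one has to choose the row space to suit all of the rows at once. Our main theorem says that this can be done as efficiently as the first moment allows.

\begin{theorem}\label{thm:main}
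Fix a prime $p$, and let $r=r(n)$ be an integer with $0\le r\le n$ and $(n-r)/\log n\to\infty$. Let $M$ be a uniformly random $n\times n$ matrix over $\F_p$. Then, setting
\[
R^*=n^2\,H_p^{-1}\big((1-r/n)^2\big),
\]
for every $\eps>0$ we have
\[
\PP\big((1-\eps)R^*\le R_M(r)\le(1+\eps)R^*\big)=1-o(1).
\]
If $n-r=o(n)$, then $R^*=(1+o(1))(n-r)^2/\big(2\log_p\frac{n}{n-r}\big)$.
\end{theorem}

Some condition on $n-r$ is needed, because $R_M(r)\ge\rank(M)-r$, and this is typically much larger than $R^*$ when $n-r\to\infty$ and $n-r=o(\log n)$.

The lower bound in Theorem \ref{thm:main} is Valiant's argument. It is usually quoted in the form $\Omega((n-r)^2/\log n)$; see the surveys \cite{lokam,ramya}. The new content is the upper bound. For $r=\rho n$ with $0<\rho<1$, the row-by-row procedure above and the covering properties of random linear codes \cite{covering} give
\[
H_p^{-1}\big((1-\rho)^2\big)-o(1)\le \frac{R_M(r)}{n^2}\le(1-\rho)H_p^{-1}(1-\rho)+o(1).
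\]
As $\rho\to1$ the ratio of these two bounds tends to $2$. As $\rho\to0$ the ratio of their distances from $1-1/p$ tends to $\sqrt2$. To our knowledge, the leading constant had not been determined for any $p$ and any $\rho\in(0,1)$.

The second moment method reduces the upper bound to estimating the probability that two random sparse matrices agree on a random subspace of linear dimension. Since there are $n$ rows, a subspace on which a single row is unusually likely to collide is counted with weight $p^{\Theta(n^2)}$. We therefore have to count such exceptional subspaces with the right constant in the exponent. This is a counting problem of inverse Littlewood--Offord type, in the sense of Ferber, Jain, Luh and Samotij \cite{fjls}. We solve it in Proposition \ref{prop:collision}, using the theorem of Gowers, Green, Manners and Tao \cite{ggmt1,ggmt2} to find a quotient in which the count is easy.

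\subsection{Application to low rank matrices in noise}\label{ss:noise}

Theorem \ref{thm:main} says that the matrices of rank at most $r$, viewed as a code of length $n^2$, attain Shannon's rate--distortion bound for a uniform source. One may ask in the same spirit how much noise this code tolerates. For the recovery of a low rank matrix over a finite field from random linear measurements, sharp thresholds were found by Tan, Balzano and Draper \cite{tbd}. There the randomness of the measurements makes different candidates look independent. When the entries themselves are observed, this source of independence is absent, and Proposition \ref{prop:collision} takes its place. We write $\HH$ for Shannon entropy in base $p$.

\begin{theorem}[Low rank plus noise]\label{thm:noise}
Fix a prime $p$ and $0<\delta<1-1/p$. Let $A$ be a uniformly random $n\times n$ matrix of rank $r$ over $\F_p$. Independently, let $E$ have independent entries, each of which is zero with probability $1-\delta$ and is otherwise uniform on $\F_p\setminus\{0\}$. Then, uniformly in $0\le r\le n$,
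\[
\HH(A\mid A+E)=\max\big\{0,\,H_p(\delta)n^2-(n-r)^2\big\}+o(n^2).
\]
\end{theorem}

Equivalently, the mutual information per entry between $A$ and $A+E$ is asymptotically the smaller of the rate $1-(1-r/n)^2$ and the channel capacity $1-H_p(\delta)$.

\subsection{Further directions}

We do not know whether the upper bound in Theorem \ref{thm:main} holds for every matrix, which would determine the maximum rigidity over $\F_p$. We also leave open fields of non-prime order: our proof uses that the additive subgroups produced by Lemma \ref{lem:energy} are subspaces. Finally, when $r=o(n)$ the theorem says only that $R_M(r)=(1-1/p+o(1))n^2$. It would be interesting to find the next term when $r\to\infty$. See \cite{almanliang} for recent work on rigidity at very small ranks.

\subsection{Organisation of the paper}

Section \ref{s:prelim} collects standard estimates and the input from additive combinatorics. Section \ref{s:collisions} proves the collision bound, Proposition \ref{prop:collision}. In Section \ref{s:main} we insert this into a second moment computation and deduce Theorem \ref{thm:main}. The same computation gives Theorem \ref{thm:noise} in Section \ref{s:noise}.

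\subsection{Notation, conventions}

The prime $p$ is fixed, and all logarithms and entropies are in base $p$. Asymptotic notation refers to $n\to\infty$, and implied constants may depend on any fixed parameters. We write $[n]=\{1,\dots,n\}$. Norms and inner products of functions are taken with respect to counting measure.

An $n\times m$ matrix $g$ is identified with its sequence of rows $g_1,\dots,g_n\in G=\F_p^m$, so that $eg=\sum_je_jg_j$ for a row vector $e\in\F_p^n$. For a subspace $W\le G$, we write $g/W$ for the sequence of images in $G/W$. We regard it as a matrix by fixing a basis of each quotient. For $z\in\F_p^L$ and $y\in G$, we put $z\otimes y=(z_1y,\dots,z_Ly)\in G^L$. Thus, if $E$ is an $L\times n$ matrix with columns $E^{(j)}$, then $Eg=\sum_jE^{(j)}\otimes g_j$.

\section{Preliminaries}\label{s:prelim}

We begin with some standard counts.

\begin{lemma}[Counting]\label{lem:count}
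Let $0\le t\le n$.
\begin{enumerate}
\item[(i)] The number of $t$-dimensional subspaces of $\F_p^n$ lies between $p^{t(n-t)}$ and $4p^{t(n-t)}$. A uniformly random $n\times t$ matrix has rank $t$ with probability at least $1/4$.
\item[(ii)] At most $4p^{n^2-t^2}$ matrices of size $n\times n$ have rank at most $n-t$, and at least $\frac14p^{n^2-t^2}$ have rank exactly $n-t$.
\item[(iii)] For $0\le\delta\le1-1/p$, at most $p^{H_p(\delta)N}$ vectors in $\F_p^N$ have weight at most $\delta N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the usual product formulae and $\prod_{i\ge1}(1-2^{-i})>1/4$. For (ii), first choose a $t$-dimensional subspace of the kernel and then a linear map on the quotient. Part (iii) is the entropy bound for a Hamming ball.
\end{proof}

We will use the following case of McDiarmid's inequality \cite{mcdiarmid}.

\begin{lemma}[Bounded differences]\label{lem:mcd}
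If $Y$ is a function of $N$ independent variables and changes by at most $1$ when one variable is changed, then $\PP(|Y-\EE Y|\ge x)\le2\exp(-2x^2/N)$ for all $x\ge0$.
\end{lemma}

The next statement combines two published theorems.

\begin{lemma}[Sets of large energy]\label{lem:energy}
There is $C=C(p)$ with the following property. Let $K\ge2$, and let $\Sigma\subseteq\F_p^m$ be a nonempty set containing at least $|\Sigma|^3/K$ solutions to $a_1-a_2=a_3-a_4$. Then some coset $x+W$ of a subspace $W$ satisfies
\[
|\Sigma\cap(x+W)|\ge K^{-C}\max\{|\Sigma|,|W|\}.
\]
\end{lemma}
\begin{proof}
The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{taovu} gives $\Sigma'\subseteq\Sigma$ with $|\Sigma'|\ge K^{-O(1)}|\Sigma|$ and $|\Sigma'+\Sigma'|\le K^{O(1)}|\Sigma'|$. The polynomial Freiman--Ruzsa theorem \cite{ggmt1,ggmt2} says that a set $\Sigma'\subseteq\F_p^m$ with $|\Sigma'+\Sigma'|\le K'|\Sigma'|$ is covered by $(2K')^{O_p(1)}$ cosets of a subspace of size at most $|\Sigma'|$. Take the coset containing the most points of $\Sigma'$.
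\end{proof}

We need it in the following form: a function with exponentially many approximate symmetries has a large subspace of weak symmetries. The pigeonholing in the proof comes from the asymmetric Balog--Szemer\'edi--Gowers theorem \cite[Section 2.6]{taovu}. A similar combination with polynomial Freiman--Ruzsa bounds appears in \cite{blr}.

\begin{lemma}[Many symmetries]\label{lem:sym}
Fix $\theta,\gamma,\gamma_1\in(0,1)$, let $n$ be sufficiently large, and let $m\le n$. Let $s:\F_p^m\to[0,1]$ be the Fourier transform of a probability measure. If $s(y)\ge\theta$ for more than $p^{\gamma n}$ values of $y$, then there is a subspace $W$ with
\[
\dim W\ge\gamma n/2,\qquad \EE_{w\in W}s(w)\ge p^{-\gamma_1n}.
\]
\end{lemma}
\begin{proof}
Expanding $s$ in characters and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:posdef}
\EE_{a,a'\in B}\,s(a-a')\ge\big(\EE_{a\in B}\,s(a)\big)^2
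\end{equation}
for every nonempty set $B$. Put $\theta_0=\theta$, $\theta_{i+1}=\theta_i^2/2$ and $\Sigma_i=\{y:s(y)\ge\theta_i\}$. These sets increase with $i$. By \eqref{eq:posdef}, at least a proportion $\theta_{i+1}$ of the pairs in $\Sigma_i\times\Sigma_i$ have their difference in $\Sigma_{i+1}$.

Fix an integer $I$ with $2C/I<\min\{\gamma_1,\gamma/2\}$. Some $i<I$ satisfies $|\Sigma_{i+1}|\le p^{n/I}|\Sigma_i|$. By Cauchy--Schwarz, the number of solutions to $a_1-a_2=a_3-a_4$ in $\Sigma_i$ is at least
\[
\theta_{i+1}^2|\Sigma_i|^4/|\Sigma_{i+1}|\ge|\Sigma_i|^3/K,\qquad K=p^{2n/I}.
\]
Let $B=\Sigma_i\cap(x+W)$ be given by Lemma \ref{lem:energy}. Then $|W|\ge|B|\ge K^{-C}p^{\gamma n}$, which gives the bound on $\dim W$. Differences of elements of $B$ lie in $W$, and each occurs at most $|B|$ times. Hence \eqref{eq:posdef} gives
\[
\sum_{w\in W}s(w)\ge\frac1{|B|}\sum_{a,a'\in B}s(a-a')\ge\theta_i^2|B|\ge\theta_I^2K^{-C}|W|\ge p^{-\gamma_1n}|W|.\qedhere
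\]
\end{proof}

\section{Collision bounds}\label{s:collisions}

Throughout this section we fix $0<\delta<1-1/p$ and put $\eta=H_p(\delta)$. Let $\mu$ be the probability measure on $\F_p$ with $\mu(0)=1-\delta$ and $\mu(a)=\delta/(p-1)$ for $a\ne0$. We also write $\mu$ for its products. Note that
\begin{equation}\label{eq:logmu}
-\log\mu(a)=\eta+\kappa(1_{a\ne0}-\delta),\qquad \kappa=\log\frac{(1-\delta)(p-1)}{\delta}>0.
\end{equation}

We want two random matrices of density $\delta$ to agree on a random $j$-dimensional subspace with probability about $p^{-nj}$, for all $j\le\eta n$. This is false for matrices with law $\mu$, since the event that both are unusually sparse is too likely. We therefore restrict to matrices whose nonzero entries are evenly spread. Subsection \ref{ss:balance} sets this up, Subsection \ref{ss:dichotomy} contains the main argument, and Subsection \ref{ss:collision} deduces the bound.

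\subsection{Balance, entropy of colliding pairs}\label{ss:balance}

For $I\subseteq[n]$ and $e\in\F_p^I$, define $\xi(e)\in[-1,1]^I$ by $\xi(e)_j=1_{e_j\ne0}-\delta$. A random vector $e\in\F_p^I$ is \emph{$\beta$-balanced} if
\[
\EE|\langle\xi(e),u\rangle|\le\beta n\qquad\text{for all }u\in[-1,1]^I.
\]
A matrix with columns indexed by $I$ is $\beta$-balanced if a uniformly random row of it is.

The following properties are immediate. Deleting columns preserves balance. Conditioning on an event of probability at least $\eps$, or keeping at least a proportion $\eps$ of the rows, replaces $\beta$ by $\beta/\eps$. Placing two $\beta$-balanced matrices side by side gives a $2\beta$-balanced matrix. A uniformly random row of a random $\beta$-balanced matrix is $\beta$-balanced.

\begin{lemma}[Sampling rows]\label{lem:sample}
Let $E$ have $L$ independent $\beta$-balanced rows in $\F_p^n$. For any $K\ge1$, the matrix $E$ is $K(\beta+1/L)^{1/2}$-balanced with probability at least $1-1/K$.
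\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_L$ be the images of the rows under $\xi$. For $u\in[-1,1]^n$ and any choice of signs,
\[
\sum_k\pm\langle\xi_k,u\rangle\le\sqrt n\,\Big\|\sum_k\pm\xi_k\Big\|_2\le\sqrt n\,\Big(\sum_{k,l}|\langle\xi_k,\xi_l\rangle|\Big)^{1/2}.
\]
By independence, $\EE|\langle\xi_k,\xi_l\rangle|\le\beta n$ when $k\ne l$. The right side therefore has mean at most $Ln(\beta+1/L)^{1/2}$, and Markov's inequality finishes the proof.
\end{proof}

Let $\cB$ be the set of $n^{-1/8}$-balanced $n\times n$ matrices. A vector with law $\mu$ is $n^{-1/2}$-balanced, so Lemma \ref{lem:sample} gives $\mu(\cB)=1-o(1)$. Taking $u=(1,\dots,1)$ and using \eqref{eq:logmu}, we see that uniformly for $E\in\cB$,
\begin{equation}\label{eq:B}
\wt(E)=(\delta+o(1))n^2,\qquad\mu(E)=p^{-(\eta+o(1))n^2},\qquad\text{and so}\qquad|\cB|=p^{(\eta+o(1))n^2}.
\end{equation}

Let $g$ be a fixed $n\times m$ matrix. For a random matrix or row vector $E$ with $n$ columns, define
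\[
\Psi(E,g)=2\HH(E)-\HH(Eg)=\HH(E)+\HH(E\mid Eg).
\]
This is the entropy of the pair $(E,E')$, where $E'$ is a conditionally independent copy of $E$ given $Eg$. Let $\Psi_\beta(g)$ be the maximum of $\Psi(e,g)$ over all $\beta$-balanced random vectors $e\in\F_p^n$. For fixed $\beta>0$ and large $n$, the maximum is over a nonempty compact set of laws.

\begin{lemma}[Colliding pairs]\label{lem:psi}
Let $E$ be a random matrix with $n$ columns and rows $(e_k)_{k\in S}$.
\begin{enumerate}
\item[(i)] If $e$ is a uniformly random row of $E$, then $\Psi(E,g)\le\sum_{k\in S}\Psi(e_k,g)\le|S|\,\Psi(e,g)$.
\item[(ii)] Let $\omega$ be a nonnegative function on $S\times[n]$ matrices which is positive on the support of $E$, and put $F(x)=\sum_{D:Dg=x}\omega(D)$. Then
\[
\Psi(E,g)+2\EE\log\omega(E)\le\log\|F\|_2^2.
\]
If $\omega$ is the indicator function of a nonempty set, then equality holds for some $E$ supported on that set.
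\item[(iii)] If $g$ has rank $m$, then $\Psi_\beta(g)\le\eta(2n-m)+2\kappa\beta n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use the second expression for $\Psi$. The first inequality is subadditivity of entropy. The second holds because conditioning on the index of the row reduces both terms.

For (ii), note that $\|F\|_2^2$ is the sum of $\omega(D)\omega(D')$ over pairs with $Dg=D'g$. By Jensen's inequality, its logarithm is at least $\HH(E,E')+\EE\log(\omega(E)\omega(E'))$, with $E'$ as above. When $\omega$ is an indicator function, take $(E,E')$ uniform on these pairs to get equality.

For (iii), Gibbs' inequality and \eqref{eq:logmu} show that a $\beta$-balanced $e$ satisfies
\[
\HH\big((e_j)_{j\in U}\big)\le-\sum_{j\in U}\EE\log\mu(e_j)\le\eta|U|+\kappa\beta n
\]
for every $U\subseteq[n]$. Apply this with $U=[n]$, and then with $U$ the complement of a set indexing $m$ independent rows of $g$. In the latter case $eg$ and $(e_j)_{j\in U}$ determine $e$, so we obtain a bound on $\HH(e\mid eg)$.
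\end{proof}

\subsection{Structural dichotomy}\label{ss:dichotomy}

The idea of the next lemma is to reveal $g_1,g_2,\dots$ in turn and follow the distribution of the partial sums of $Eg$. A step spreads this distribution out as much as possible unless $g_i$ is an approximate symmetry of it. If there are few approximate symmetries, then this is very unlikely for random $g_i$. If there are many, then Lemma \ref{lem:sym} supplies a subspace along which part of the distribution is already spread out, and we pass to the quotient. We follow a bounded number of rows together, so that balance survives this passage.

\begin{lemma}[Dichotomy]\label{lem:dich}
For all $\gamma,\beta'\in(0,1)$ there is $\beta\in(0,\beta']$ such that the following holds for sufficiently large $n$ and all $0\le m\le n$. One can assign a set $T(g)\subseteq[n]$ to each $n\times m$ matrix $g$ so that:
\begin{enumerate}
\item[(a)] for uniformly random $g$ and every $0\le\ell\le n$,
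\[
\PP(|T(g)|=\ell)\le p^{-(n-\ell)m+2\gamma n^2};
\]
\item[(b)] for every $g$, either
\begin{equation}\label{eq:alt1}
\Psi_\beta(g)\le\eta(2n-|T(g)|)+\gamma n,
\end{equation}
or there is a subspace $W\le\F_p^m$ with $\dim W\ge\gamma n/2$ and
\begin{equation}\label{eq:alt2}
\Psi_\beta(g)\le\Psi_{\beta'}(g/W)-\dim W+\gamma^2n.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=\F_p^m$ and $\gamma_1=\gamma^2/12$. Choose $\eps\in(0,1/2)$ with $H_p(\eps)\le\gamma/5$. Then choose an integer $L$ so large that $\beta_1=3/\sqrt L$ satisfies
\[
1/L\le\gamma/5,\qquad2\kappa\beta_1\le\gamma/5,\qquad2\beta_1/\eps\le\beta'.
\]
Set $\beta=\gamma_1/(3L)$, which is at most $\beta'$. Also set $\lambda=p^{-\gamma_1n}$ and $\lambda'=\lambda/(4(Ln+2))$, so that $\log\lambda'\ge-2\gamma_1n$ for large $n$.

Call $z\in\F_p^L$ \emph{heavy} if $\wt(z)\ge\eps L$. For a nonzero function $F:G^L\to\mathbb R_{\ge0}$ and $z\in\F_p^L$, define
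\[
s_{F,z}(y)=\frac{1}{\|F\|_2^2}\sum_{x\in G^L}F(x)F(x+z\otimes y)\qquad(y\in G).
\]
This takes values in $[0,1]$, and by Parseval's identity it is the Fourier transform of a probability measure. If $F=0$ we put $s_{F,z}=0$. Call $F$ \emph{clean} if, for every heavy $z$, there are at most $p^{\gamma n}$ values of $y$ with $s_{F,z}(y)\ge p^{-L}$.

\medskip
\textit{Traps.} Fix $i\in[n]$, a heavy $z$ and a subspace $W\le G$, and let $S=\supp z$. For $x\in G^L$, let $N(x)$ be the number of $(\beta_1/\eps)$-balanced $S\times[i]$ matrices $P$ with
\[
\sum_{j\le i}P^{(j)}\otimes g_j=(x_k)_{k\in S}.
\]
The \emph{level} of $x$ is $\lev(x)=\lfloor\log N(x)\rfloor\in\{-\infty,0,1,\dots,Ln\}$. The \emph{trap} associated with $(i,z,W)$ is the set of $x$ such that at least $\lambda'|W|$ points of the coset $x+z\otimes W$ have the same level as $x$. It depends on $g$ only through $g_1,\dots,g_i$. Both the level of $x$ and its membership of the trap depend only on $(x_k)_{k\in S}$.

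Suppose that $\EE_{w\in W}s_{F,z}(w)\ge\lambda$, and let $F^0$ be obtained by setting $F$ to zero on the trap. We claim that
\begin{equation}\label{eq:drop}
\|F^0\|_2^2\le(1-\lambda/4)\|F\|_2^2.
\end{equation}
Let $\Pi$ be the orthogonal projection which averages over cosets of $z\otimes W$. The hypothesis says that $\|\Pi F\|_2^2\ge\lambda\|F\|_2^2$. In each coset, the points outside the trap have density at most $(Ln+2)\lambda'=\lambda/4$. Thus $\|\Pi F^0\|_2^2\le(\lambda/4)\|F\|_2^2$ by Cauchy--Schwarz, and so $\|F-F^0\|_2\ge\frac12\sqrt\lambda\,\|F\|_2$. Since $F^0$ and $F-F^0$ have disjoint supports, \eqref{eq:drop} follows.

\medskip
\textit{Construction of $T(g)$.} We construct clean functions $F_0,\dots,F_n$, with $F_i$ determined by $g_1,\dots,g_i$. Let $F_0$ be the indicator function of $\{0\}$. Given $F_{i-1}$, put
\[
\Sigma_{i-1}=\{y\in G:s_{F_{i-1},z}(y)\ge p^{-L}\text{ for some heavy }z\},
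\]
and place $i$ in $T=T(g)$ if and only if $g_i\notin\Sigma_{i-1}$. For $a\in\F_p^L$, let $\omega_i(a)=\mu(a)^{1/2}$ if $i\in T$ and $\omega_i(a)=\mu(a)$ otherwise. Define
\[
F_i^+(x)=\sum_{a\in\F_p^L}\omega_i(a)F_{i-1}(x-a\otimes g_i).
\]

We now clean this function. Start with $F=F_i^+$. While $F$ is not clean, Lemma \ref{lem:sym} with $\theta=p^{-L}$ gives a heavy $z$ and a subspace $W$ with $\dim W\ge\gamma n/2$ and $\EE_{w\in W}s_{F,z}(w)\ge\lambda$. Choose these by some fixed rule, and set $F$ to zero on the trap of $(i,z,W)$. We say that this trap has been \emph{used}. By \eqref{eq:drop} the support shrinks each time, so we end with a clean function $F_i$.

The set $\Sigma_{i-1}$ has size at most $p^{L+\gamma n}$ and is determined by $g_1,\dots,g_{i-1}$. Hence, for random $g$, any given set of size $\ell$ equals $T(g)$ with probability at most $p^{(L+\gamma n-m)(n-\ell)}$. Summing over at most $2^n$ sets proves (a).

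We record two estimates. If $i\notin T$, then $\omega_i$ is a probability measure and $\|F_i^+\|_2\le\|F_{i-1}\|_2$. If $i\in T$, then $\sum_a\omega_i(a)\omega_i(a+z)\le1$ for all $z$, by Cauchy--Schwarz. In that case
\[
\|F_i^+\|_2^2\le\|F_{i-1}\|_2^2\sum_{z\in\F_p^L}s_{F_{i-1},z}(g_i)\le\big(p^{H_p(\eps)L}+1\big)\|F_{i-1}\|_2^2,
\]
where we have treated the heavy $z$ separately. Cleaning does not increase the norm, so for every $i$,
\begin{equation}\label{eq:norm}
\|F_i\|_2^2\le\|F_i^+\|_2^2\le p^{(1+H_p(\eps)L)n}.
\end{equation}
Every nonzero value of every function in the construction is at least $p^{-O(n)}$. By \eqref{eq:drop} and \eqref{eq:norm}, the total number of traps used is therefore $O(n^2/\lambda)\le p^{2\gamma_1n}$.

Say that an $L\times n$ matrix $E$ is \emph{caught} by a used trap $(i,z,W)$ if $\sum_{j\le i}E^{(j)}\otimes g_j$ lies in it, and that $E$ \emph{survives} if it is caught by none. Let $\omega(E)=\prod_j\omega_j(E^{(j)})$ if $E$ survives, and $\omega(E)=0$ otherwise. By construction,
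\begin{equation}\label{eq:Fn}
F_n(x)=\sum_{E:Eg=x}\omega(E).
\end{equation}

\medskip
\textit{Sampling from a maximiser.} We turn to (b). Fix $g$, write $\Psi=\Psi_\beta(g)$, and let $e$ attain this maximum. Let $\nu$ and $\phi$ be the mass functions of $e$ and $eg$. On the support of $\nu$, define
\[
\psi(v)=-2\log\nu(v)+\log\phi(vg),\qquad\cA=\{v:\psi(v)\ge\Psi-\gamma_1n\}.
\]
Then $\EE\psi(e)=\Psi$ and $0\le\psi\le-2\log\nu$.

We claim that $\nu(\cA)\ge\gamma_1/3$. If $\Psi\le\gamma_1n$, then $\nu(\cA)=1$. Otherwise Jensen's inequality gives
\[
\Psi\le\Psi-\gamma_1n+2\sum_{v\in\cA}\nu(v)\log\frac1{\nu(v)}\le\Psi-\gamma_1n+2n\nu(\cA)+2,
\]
which proves the claim for large $n$.

It follows that $e$, conditioned to lie in $\cA$, is $(1/L)$-balanced. Form a matrix from $L$ independent rows with this conditional law. By Lemma \ref{lem:sample} with $K=2$, it is $\beta_1$-balanced with probability at least $1/2$.

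Suppose that we condition this matrix on an event of probability at least $\pi$, and let $E_S$ consist of the rows in a nonempty set $S\subseteq[L]$. The mass function of $E_S$ is at most $\pi^{-1}(3/\gamma_1)^L\nu^{\otimes S}$. Writing $e_k$ for the rows, we obtain
\[
\HH(E_S)\ge-\sum_{k\in S}\EE\log\nu(e_k)-\log(1/\pi)-O(1).
\]
Gibbs' inequality gives $\HH(E_Sg)\le-\sum_{k\in S}\EE\log\phi(e_kg)$. As all rows lie in $\cA$, we conclude that
\begin{equation}\label{eq:lower}
\Psi(E_S,g)\ge|S|(\Psi-\gamma_1n)-2\log(1/\pi)-O(1).
\end{equation}

\medskip
\textit{The surviving case.} Suppose that with probability at least $1/4$ the sampled matrix is $\beta_1$-balanced and survives. Let $E$ be the matrix conditioned on this event. By \eqref{eq:logmu} and balance,
\[
2\log\omega(E)\ge-\eta L(2n-|T|)-2\kappa\beta_1Ln.
\]
Combining Lemma \ref{lem:psi}(ii) with \eqref{eq:norm}, \eqref{eq:Fn} and \eqref{eq:lower}, and dividing by $L$, gives
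\[
\Psi\le\eta(2n-|T|)+\big(\gamma_1+2\kappa\beta_1+1/L+H_p(\eps)\big)n+O(1).
\]
This implies \eqref{eq:alt1}.

\medskip
\textit{The trapped case.} Otherwise there is a used trap $(i,z,W)$ such that, with probability at least $\frac14p^{-2\gamma_1n}$, the sampled matrix is $\beta_1$-balanced and is caught by this trap. Condition on this event, and let $E$ consist of the rows in $S=\supp z$. By \eqref{eq:lower},
\begin{equation}\label{eq:lower2}
\Psi(E,g)\ge|S|(\Psi-\gamma_1n)-4\gamma_1n-O(1).
\end{equation}
Put $\sigma=\dim W$, and regard $V=z\otimes W$ as a subspace of $G^S$, also of dimension $\sigma$.

We will resample $E$ so as to spread each row along $W$. Write $E=(P,Q)$, where $P$ consists of the first $i$ columns. Both $P$ and $Q$ are $(\beta_1/\eps)$-balanced. Set
\[
X=\sum_{j\le i}P^{(j)}\otimes g_j,\qquad Y=(X\bmod V,\ \lev(X),\ Q).
\]
Note that $N(X)\ge1$. Given $E$, choose $\widetilde X$ uniformly among the points of $X+V$ with the same level as $X$. There are at least $\lambda'|W|$ such points, and the set of them depends only on $Y$. Then choose $\widetilde P$ uniformly among the matrices counted by $N(\widetilde X)$, and put $\widetilde E=(\widetilde P,Q)$. This matrix is always $\beta'$-balanced.

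The variable $Y$ is a function of $E$ and also a function of $\widetilde E$. Let $\alpha=\HH(X\mid Y)$, so that $\alpha\le\sigma$. The chain rule gives
\begin{align*}
\HH(E)&\le\HH(Y)+\alpha+\EE\lev(X)+1,\\
\HH(\widetilde E)&\ge\HH(Y)+\sigma+\log\lambda'+\EE\lev(X).
\end{align*}
Next, $Eg$ and $\widetilde Eg$ have the same image $U$ modulo $V$, and $U$ is a function of $Y$. Therefore
\[
\HH(Eg)\ge\HH(U)+\HH(Eg\mid Y)=\HH(U)+\alpha,\qquad\HH(\widetilde Eg)\le\HH(U)+\sigma.
\]
These four inequalities yield
\begin{equation}\label{eq:resample}
\Psi(\widetilde E,g)-\Psi(E,g)\ge\sigma-\alpha+2\log\lambda'-2\ge-4\gamma_1n-2.
\end{equation}

Let $\tilde e_k$ be the row of $\widetilde E$ indexed by $k\in S$. The class of $\tilde e_kg$ modulo $W$ is a function of $Y$. Since $z_k\ne0$, the value of $\tilde e_kg$ together with $Y$ determines $\widetilde X$. Hence
\begin{equation}\label{eq:rowgain}
\Psi(\tilde e_k,g/W)-\Psi(\tilde e_k,g)=\HH(\tilde e_kg\mid\tilde e_kg\bmod W)\ge\HH(\widetilde X\mid Y)\ge\sigma-2\gamma_1n.
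\end{equation}
A uniformly random row of $\widetilde E$ is $\beta'$-balanced. Lemma \ref{lem:psi}(i), together with \eqref{eq:rowgain}, \eqref{eq:resample} and \eqref{eq:lower2}, now gives
\[
\Psi_{\beta'}(g/W)\ge\frac1{|S|}\sum_{k\in S}\Psi(\tilde e_k,g/W)\ge\frac{\Psi(\widetilde E,g)}{|S|}+\sigma-2\gamma_1n\ge\Psi+\sigma-11\gamma_1n-O(1).
\]
As $\gamma^2=12\gamma_1$, this implies \eqref{eq:alt2} and completes the proof.
\end{proof}

\subsection{Agreement on a random subspace}\label{ss:collision}

Iterating the dichotomy gives the estimate that we need.

\begin{proposition}[Collision bound]\label{prop:collision}
Let $E,E'$ be uniformly random elements of $\cB$, and let $J$ be a uniformly random $j$-dimensional subspace of $\F_p^n$, all independent. Then, uniformly in $0\le j\le n$,
\[
\PP\big(J\le\ker(E-E')\big)\le p^{-n\min\{j,\eta n\}+o(n^2)}.
\]
\end{proposition}
\begin{proof}
By passing to a random subspace of $J$, we may assume that $j\le\eta n$. Let $g$ be a uniformly random $n\times j$ matrix. With probability at least $1/4$ it has rank $j$, and conditionally on this its column space is distributed as $J$.

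Fix $\gamma\in(0,1)$, and let $a_0=\lfloor2/\gamma\rfloor$ and $\beta^{(a_0+1)}=\min\{1/2,\gamma/(2\kappa)\}$. For $a=a_0,\dots,0$ in turn, apply Lemma \ref{lem:dich} with $\beta'=\beta^{(a+1)}$ to obtain $\beta^{(a)}$ and maps $T_a$. For large $n$, every element of $\cB$ is $\beta^{(0)}$-balanced. Parts (ii) and (i) of Lemma \ref{lem:psi} then give
\begin{equation}\label{eq:pairs}
\#\{(E,E')\in\cB^2:Eg=E'g\}\le p^{n\Psi_{\beta^{(0)}}(g)}.
\end{equation}

Suppose that $g$ has rank $j$. Apply Lemma \ref{lem:dich}(b) at stages $a=0,1,\dots$, passing to the quotient whenever \eqref{eq:alt1} fails. The dimension falls by at least $\gamma n/2$ each time, so we stop at some stage $a\le a_0$. Let $W\le\F_p^j$ be the kernel of the composite quotient map, and put
\[
\sigma=\dim W,\qquad m=j-\sigma,\qquad\ell=|T_a(g/W)|.
\]
The errors in \eqref{eq:alt2} sum to at most $2\gamma n$. At the last stage we may use both \eqref{eq:alt1} and Lemma \ref{lem:psi}(iii), since $g/W$ has rank $m$. Thus
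\begin{equation}\label{eq:final}
\Psi_{\beta^{(0)}}(g)\le\eta\big(2n-\max\{\ell,m\}\big)-\sigma+3\gamma n.
\end{equation}

We sum over the possible $(a,W,\ell)$. There are at most $4p^{\sigma m}$ subspaces $W$ of dimension $\sigma$. For each fixed $W$ the matrix $g/W$ is uniformly random, so Lemma \ref{lem:dich}(a) applies to it. The terms with given $(a,\sigma,\ell)$ therefore contribute at most $4p^\Phi$ to the expectation of $1_{\rank g=j}\,p^{n\Psi_{\beta^{(0)}}(g)}$, where
\begin{align*}
\Phi&=\sigma m-(n-\ell)m+2\eta n^2-\eta n\max\{\ell,m\}-n\sigma+5\gamma n^2\\
&=(2\eta+5\gamma)n^2-nj+(\sigma+\ell)m-\eta n\max\{\ell,m\}.
\end{align*}
Now
\[
(\sigma+\ell)m\le(\sigma+m)\max\{\ell,m\}=j\max\{\ell,m\}\le\eta n\max\{\ell,m\},
\]
so $\Phi\le(2\eta+5\gamma)n^2-nj$. There are $O(n^2)$ triples $(a,\sigma,\ell)$. By \eqref{eq:pairs} and \eqref{eq:B}, the probability in the proposition is at most $p^{-nj+6\gamma n^2}$ for large $n$. Since $\gamma$ was arbitrary, the result follows.
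\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{The second moment}

Write $t=n-r$. We count subspaces on which $M$ agrees with a sparse matrix, and sort pairs of subspaces by the dimension of their intersection. Second moment computations over subspaces, stratified in a similar way, appear for example in \cite{bllmr,at}.

Let $\cE$ be a nonempty set of $n\times n$ matrices. Let $E$ be uniform on $\cE$, and let $K$ be an independent uniformly random $t$-dimensional subspace of $\F_p^n$. For a matrix $M$, define
\[
X_\cE(M)=p^{nt}\,\PP_{E,K}\big(K\le\ker(M-E)\big).
\]
If $X_\cE(M)>0$, then $\rank(M-E)\le r$ for some $E\in\cE$.

\begin{lemma}[Second moment]\label{lem:second}
Let $\pi_j$ be the probability that two independent uniform elements of $\cE$ agree on an independent uniformly random $j$-dimensional subspace. For uniformly random $M$, we have
\[
\PP(X_\cE>0)\ge\frac1{\EE X_\cE^2},\qquad\EE X_\cE^2\le1+16\sum_{j=\max\{1,2t-n\}}^tp^{j(2t-j)}\pi_j.
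\]
\end{lemma}
\begin{proof}
We have $\EE X_\cE=1$, so the first inequality is Cauchy--Schwarz.

Let $(E',K')$ be an independent copy of $(E,K)$, and put $j=\dim(K\cap K')$. The probability that $M$ agrees with $E$ on $K$ and with $E'$ on $K'$ is $p^{-n(2t-j)}$ if $E$ and $E'$ agree on $K\cap K'$, and is zero otherwise. Given its dimension, $K\cap K'$ is uniformly distributed. Hence
\[
\EE X_\cE^2=\sum_j\PP\big(\dim(K\cap K')=j\big)\,p^{nj}\pi_j.
\]
Only $\max\{0,2t-n\}\le j\le t$ can occur, and the term $j=0$ is at most $1$. For the other terms, bound the probability by the expected number of $j$-dimensional subspaces of $K\cap K'$. By Lemma \ref{lem:count}(i), this is at most $16p^{2j(t-j)-j(n-j)}$.
\end{proof}

For $\cE=\cB$, the collision bound controls every term.

\begin{lemma}[Second moment for balanced matrices]\label{lem:balanced}
Fix $0<\delta<1-1/p$, and let $\cB$ and $\eta$ be as in Section \ref{s:collisions}. Then, uniformly in $0\le t\le n$,
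\[
\log\EE X_\cB^2\le\max\{0,\,t^2-\eta n^2\}+o(n^2).
\]
\end{lemma}
\begin{proof}
Insert Proposition \ref{prop:collision} into Lemma \ref{lem:second}. Up to $o(n^2)$, the exponent of a term with $j\le\eta n$ is at most $j(2t-j-n)$, which is nonpositive because $j\ge2t-n$. For $j>\eta n$ it is at most $j(2t-j)-\eta n^2\le t^2-\eta n^2$.
\end{proof}

When $t=o(n)$, an error of $o(n^2)$ is too large. In that range an elementary argument suffices.

\begin{lemma}[Small corank]\label{lem:small}
Fix $\eps>0$, and suppose that $t/\log n\to\infty$ and $t=o(n)$. Let $s=o(n^2)$ be a positive integer with $s\log(n^2/s)=(1+\eps+o(1))t^2$. Then $R_M(r)\le s$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Let $\Delta=\lceil4s/n\rceil$. Let $\cE$ consist of the zero--one matrices with exactly $s$ ones and at most $\Delta$ ones in each row and column. If we place the ones successively, then at most $n/4$ rows and $n/4$ columns are ever full. There are thus always at least $(3n/4)^2-s\ge n^2/2$ available positions, and
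\[
|\cE|\ge\frac{(n^2/2)^s}{s!}\ge\Big(\frac{n^2}{2s}\Big)^s=p^{(1+\eps+o(1))t^2}.
\]

A matrix of rank $k$ is determined by the $k$ rows and $k$ columns passing through a nonsingular $k\times k$ minor. A row or column of an element of $\cE$ can take at most $(3n/\Delta)^\Delta$ values. So for fixed $E'\in\cE$, the number of $E\in\cE$ with $\rank(E-E')<3t$ is at most
\[
3t\cdot n^{6t}(3n/\Delta)^{6t\Delta}.
\]
Either $\Delta=1$ or $4s/n\le\Delta\le8s/n$. In both cases the logarithm of this quantity is
\[
O\Big(t\log n+\frac tn\,s\log\frac{n^2}s\Big)=o(t^2).
\]
Therefore, for independent uniform $E,E'\in\cE$, we have $\PP(\rank(E-E')<3t)\le p^{-(1+\eps/2)t^2}$.

A random $j$-dimensional subspace lies in the kernel of a given matrix of rank $k$ with probability at most $p^{-jk}$. Hence $\pi_j\le p^{-3tj}+p^{-(1+\eps/2)t^2}$, and Lemma \ref{lem:second} gives
\[
\EE X_\cE^2\le1+16t\big(p^{-t}+p^{-\eps t^2/2}\big)=1+o(1).
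\]
Thus $X_\cE(M)>0$ with probability $1-o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

When $t$ is linear in $n$, Lemma \ref{lem:balanced} gives only a probability of $p^{-o(n^2)}$. We raise this to $1-o(1)$ by concentration, following a method of Frieze \cite{frieze}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps<1$ and, by passing to subsequences, that $t/n\to\tau\in[0,1]$. Put $\delta^*=H_p^{-1}(t^2/n^2)$, so that $R^*=\delta^*n^2$. We will use the estimate
\begin{equation}\label{eq:smallH}
H_p(x)=(1+o_{x\to0}(1))\,x\log(1/x),
\end{equation}
which also gives the last sentence of the theorem.

For the lower bound, Lemma \ref{lem:count} and a union bound give
\[
\PP\big(R_M(r)\le(1-\eps)R^*\big)\le4p^{(H_p((1-\eps)\delta^*)-H_p(\delta^*))n^2}.
\]
If $\tau>0$, the exponent tends to $-\infty$ because $H_p$ is continuous and strictly increasing. If $\tau=0$, it equals $-(\eps+o(1))t^2$ by \eqref{eq:smallH}. In either case the probability is $o(1)$.

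For the upper bound, suppose first that $\tau=0$. By \eqref{eq:smallH}, we may apply Lemma \ref{lem:small} with $s=\lfloor(1+\eps)R^*\rfloor$. If instead $\tau=1$, then $R^*=(1-1/p+o(1))n^2$, and it suffices to note that $R_M(r)\le\wt(M)$.

It remains to treat $0<\tau<1$. Fix $\delta<1-1/p$ with
\[
H_p^{-1}(\tau^2)<\delta<(1+\eps)H_p^{-1}(\tau^2).
\]
Then $t^2\le H_p(\delta)n^2$ for large $n$. Lemmas \ref{lem:second} and \ref{lem:balanced}, together with \eqref{eq:B}, show that
\[
\PP\big(R_M(r)\le(\delta+o(1))n^2\big)\ge\PP(X_\cB>0)\ge p^{-o(n^2)}.
\]
Changing one entry of $M$ changes $R_M(r)$ by at most $1$. By Lemma \ref{lem:mcd}, for each fixed $c>0$ a deviation of $cn^2$ from the mean has probability at most $2\exp(-2c^2n^2)$. Comparing the two bounds gives $\EE R_M(r)\le(\delta+o(1))n^2$. A second application of Lemma \ref{lem:mcd} shows that $R_M(r)\le(1+\eps)R^*$ with probability $1-o(1)$.
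\end{proof}

\section{Proof of the low rank plus noise formula}\label{s:noise}

The function $X_\cB$ is, up to normalisation, the mass function of a low rank matrix plus balanced noise. Lemma \ref{lem:balanced} is therefore a lower bound on an entropy, and Theorem \ref{thm:noise} follows by comparing models.

\begin{proof}[Proof of Theorem \ref{thm:noise}]
Keep the notation $t=n-r$ and $\eta=H_p(\delta)$. We have $\HH(E)=\eta n^2$, and $\HH(A)=n^2-t^2+O(1)$ by Lemma \ref{lem:count}(ii). Since
\[
\HH(A\mid A+E)=\HH(A)+\HH(E)-\HH(A+E),
\]
it is enough to show that
\begin{equation}\label{eq:entropy}
\HH(A+E)=n^2-\max\{0,\,t^2-\eta n^2\}+o(n^2).
\end{equation}
The upper bound holds because $\HH(A+E)\le\min\{n^2,\HH(A)+\HH(E)\}$.

For the lower bound, choose a uniformly random $t$-dimensional subspace $K$, and then a uniformly random matrix $A'$ vanishing on $K$. With probability at least $1/4$ the matrix $A'$ has rank $r$, and conditionally on this it is distributed as $A$. Let $E'$ be independent and uniform on $\cB$. Exactly $p^{nr}$ matrices vanish on $K$, so
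\[
\PP(A'+E'=M)=p^{-n^2}X_\cB(M).
\]
By \eqref{eq:B}, the mass function of $E$ conditioned on $\cB$ is at most $p^{o(n^2)}$ times that of $E'$. Consequently
\[
\sum_M\PP(A+E=M\mid E\in\cB)^2\le p^{-n^2+o(n^2)}\,\EE X_\cB^2.
\]
By Jensen's inequality, a mass function $f$ has entropy at least $-\log\sum_Mf(M)^2$. Lemma \ref{lem:balanced} thus shows that the entropy of $A+E$, conditioned on $E\in\cB$, is at least the right side of \eqref{eq:entropy}. Finally, $\PP(E\in\cB)=1-o(1)$, so \eqref{eq:entropy} follows from the concavity of entropy.
\end{proof}

\end{document}
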